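\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathrm P}
\newcommand{\CP}{\C\mathrm P}
\newcommand{\cP}{\mathcal P}
\newcommand{\qd}{\mathbf Q}
\newcommand{\Sg}{\varSigma}
\newcommand{\dd}{i\partial\bar\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title[Geodesic gradients in all dimensions]{Killing Potentials with Geodesic Gradients in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact K\"ahler manifold with a nonconstant Killing potential that has a geodesic gradient is shown to arise, by an explicit construction, from a $\C^*$-equivariant immersion in a bundle of projective spaces. In complex dimensions at most eight we also determine all the underlying complex manifolds.
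\end{abstract}
\maketitle

\section{Introduction}
A real function $\tau$ on a K\"ahler manifold $(M,g)$ is a \emph{Killing potential} if $J\nabla\tau$ is a Killing field. It has a \emph{geodesic gradient} if the integral curves of $\nabla\tau$ are geodesics up to parametrization. By a \emph{triple} we mean $(M,g,\tau)$ with $M$ compact, of complex dimension $m\ge2$, and with $\tau$ nonconstant and having both properties.

Derdzinski and Maschler \cite{DM} classified the triples in which $\tau$ is a special K\"ahler-Ricci potential, and Derdzinski \cite{D} those with $m=2$. Both results were extended by Derdzinski and Piccione \cite{DP}, who classified the triples satisfying an integrability condition: the vertical distributions of the nearest-point projections onto the minimum and maximum levels of $\tau$ are to span an integrable distribution. The manifold is then a bundle of projective spaces. They also showed that the condition may fail, and that the two extreme levels then contain uncountably many totally geodesic immersed projective spaces through each point. That case was left unclassified.

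This paper removes the integrability condition. We prove (Theorem~\ref{main}) that, in every triple, $M$ is immersed in a bundle of projective spaces $\PP(V_-\oplus V_+)$ over a compact K\"ahler manifold $B$. The metric and the potential are given by explicit formulae in terms of a function $Q$ on an interval and Hermitian forms $h_\pm$ on $V_\pm$, which depend on the point of $B$. Conversely, all such data, subject to a positivity condition, yield triples. The projection $M\to B$ is a submersion, and its fibres are Fano manifolds with $b_2=1$ of a special kind, known as drums. The case treated in \cite{DP} is the one where the drums are projective spaces. The main step is a finiteness property: along the fibres, the K\"ahler potentials of the extreme levels, which are a priori arbitrary smooth functions, must be logarithms of Hermitian forms in finitely many holomorphic functions.

We further list the drums that occur when $m\le8$, and under two other hypotheses which allow any $m$ (Theorem~\ref{list}). We do not list the drums of all dimensions. That question involves no metric, and is a part of the open problem of classifying manifolds with two projective bundle structures \cite{ORS}. Every drum does occur in a triple.

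\section{Preliminaries}
Manifolds are connected, and all objects are of class $C^\infty$. The K\"ahler form of $g$ is $\omega=g(J\,\cdot\,,\cdot\,)$. We write $\PP(V)$ for the space of lines in $V$, and $\qd^j$ for the smooth $j$-dimensional quadric. Dimensions are complex unless stated otherwise. \emph{Hermitian forms may be indefinite or degenerate}, and $h(z)$ stands for $h(z,z)$.

\begin{remark}\label{polar}
Let $\varPhi$ be a holomorphic mapping of a manifold into a finite-dimensional vector space with a Hermitian form $h$. The function $h(\varPhi(x),\varPhi(y))$ is holomorphic in $x$ and antiholomorphic in $y$, so that it is determined by its restriction $h(\varPhi)$ to the diagonal. In particular, $h(\varPhi)$ determines $h$ if the values of $\varPhi$ span the vector space.
\end{remark}

\begin{remark}\label{weil}
The \emph{form} of a Hermitian holomorphic line bundle $T$ is $\dd\log|\sigma|^2$, where $\sigma$ is any local holomorphic section without zeros. It represents $2\pi c_1(T^*)$. By Weil's integrality theorem, every closed real $(1,1)$-form $\alpha$ such that $[\alpha]/2\pi$ is integral is the form of some $T$. On a simply connected manifold, two bundles with the same form are holomorphically isometric, since their quotient is flat. The isometry is unique up to a constant factor of modulus one.
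\end{remark}

\begin{remark}\label{profile}
A \emph{profile} consists of a nontrivial interval $[\tau_-,\tau_+]$, a number $a>0$, and a function $Q$ on the interval, positive in its interior, with $Q=0$ and $dQ/d\tau=\mp2a$ at $\tau_\pm$. We put $c=(\tau_+-\tau_-)/a$, and fix functions $\rho>0$ and $f_\pm$ of $\tau\in(\tau_-,\tau_+)$ with
\begin{equation}\label{rho}
\frac{d\log\rho}{d\tau}=\frac{2a}Q,\qquad
\frac{df_\pm}{d\tau}=\frac{2(\tau-\tau_\pm)}Q,\qquad f_\pm(\tau_\pm)=0 .
\end{equation}
Here $f_\pm$ is smooth at $\tau_\pm$, and $f_--f_+-c\log\rho$ is constant. As $2a/Q\pm(\tau-\tau_\pm)^{-1}$ is smooth at $\tau_\pm$, the functions $\rho$ and $1/\rho$ extend to diffeomorphisms of $[\tau_-,\tau_+)$ and, respectively, $(\tau_-,\tau_+]$ onto $[0,\infty)$.
\end{remark}

\section{Killing Potentials and $\C^*$-Actions}
This section translates triples into complex-analytic terms. Much of its content appears, in a different form, in \cite{DP}.

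We call a nontrivial holomorphic action of $\C^*$ on a compact complex manifold $M$ \emph{bipolar} if its fixed set is the union of two disjoint closed sets $\Sg^\pm$ with the following properties. Each $\zeta\in\C^*$ acts on the normal bundle $N^\pm$ of $\Sg^\pm$ as $\zeta^{\mp1}$. For every $x$ in $M'=M\sm(\Sg^-\cup\Sg^+)$, the point $\zeta x$ has a limit $\pi_-(x)\in\Sg^-$ as $\zeta\to0$, and a limit $\pi_+(x)\in\Sg^+$ as $\zeta\to\infty$.

\begin{lemma}\label{bundle}
For a bipolar action, $M\sm\Sg^\mp$ is equivariantly biholomorphic to $N^\pm$, with $\pi_\pm$ as the bundle projection. In particular, both $\Sg^\pm$ are connected.
\end{lemma}
\begin{proof}
Linearizing the circle action at a point of $\Sg^-$, we get a holomorphic parametrization $\psi(x,z)$ by a product of balls, with $\psi(x,\zeta z)=\zeta\psi(x,z)$ if $|\zeta|=1$, and hence if $0<|\zeta|\le1$. This identity extends $\psi$ to all $z$, as a biholomorphism onto an open set. Such sets cover $M\sm\Sg^+$. The transition mappings commute with the action, and so have the form $(x,z)\mapsto(x'(x),A(x)z)$ with $A(x)$ linear. As $M\sm\Sg^+$ is connected, so is $\Sg^-$. The case of $\Sg^+$ is symmetric.
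\end{proof}

Let $k_\pm+1$ be the rank of $N^\pm$. The compact manifold
\begin{equation}\label{Y}
Y=M'/\C^*=\PP(N^-)=\PP(N^+)
\end{equation}
is a $\CP^{k_\pm}$ bundle over $\Sg^\pm$, with the projection again denoted by $\pi_\pm$. If $M$ admits a K\"ahler metric, Frankel's theorem \cite{Fr} expresses its Betti numbers as
\begin{equation}\label{betti}
b_j(M)=b_j(\Sg^\pm)+b_{j-2k_\mp-2}(\Sg^\mp).
\end{equation}

Now let $(M,g,\tau)$ be a triple, $v=\nabla\tau$, and $\tau(M)=[\tau_-,\tau_+]$. We need three facts from \cite[Lemmas 7.4 and 10.2, Theorem 9.2]{D}. The critical set of $\tau$ consists of the two complex submanifolds $\Sg^\pm=\tau^{-1}(\tau_\pm)$. The function $Q=g(v,v)$ is a function of $\tau$ forming a profile, for some $a>0$. Finally, $\nabla v=\mp a$ on $N^\pm$.

The time-$2\pi$ flow of $Jv/a$ is thus an isometry with the same one-jet as the identity along $\Sg^-$, and so equals the identity. Hence the commuting real-holomorphic fields $v/a$ and $Jv/a$ generate an action of $\C^*$. It is bipolar, since gradient curves of the Morse-Bott function $\tau$ converge at both ends.

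\begin{lemma}\label{reduce}
Let a profile and a bipolar action on $M$ be given. The triples $(M,g,\tau)$ with this profile and action correspond bijectively to the choices of $\rho:M\to[0,\infty]$ and K\"ahler forms $\omega_\pm$ on $\Sg^\pm$ such that
\begin{enumerate}
\item[(a)] $\rho$ and $1/\rho$ are the squared norms of Hermitian fibre metrics in $N^-$ and $N^+$, respectively,
\item[(b)] $\pi_+^*\omega_+-\pi_-^*\omega_-=c\,\dd\log\rho$ on $M'$.
\end{enumerate}
Here $\rho$ and $\tau$ are related as in Remark~\ref{profile}, $\omega_\pm$ is the restriction of $\omega$, and
\begin{equation}\label{omega}
\omega=\pi_\pm^*\omega_\pm+\dd f_\pm(\tau)\quad\text{on }M\sm\Sg^\mp.
\end{equation}
\end{lemma}
\begin{proof}
For a triple, $d_v\log\rho=2a$ and $d_{Jv}\rho=0$, so that $\rho(\zeta x)=|\zeta|^2\rho(x)$. A smooth function on a vector space with this homogeneity equals its quadratic Taylor polynomial and is Hermitian. This proves (a). The Lie derivative of $\omega$ along $v$ is $2\dd\tau$, while $d_vf_\pm=2(\tau-\tau_\pm)$. Thus $\omega-\dd f_\pm$ is invariant under the flow of $v$. In one time direction that flow converges on $N^\pm$ to $\pi_\pm$, locally with all derivatives. Passing to the limit we get (\ref{omega}), and subtraction yields (b).

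Conversely, (a) defines a smooth function $\tau$ on $M$ and, by (b), the two expressions (\ref{omega}) agree on $M'$. There, with $\lambda=\log\rho$, they read
\begin{equation}\label{convex}
\omega=\frac{(\tau_+-\tau)\pi_-^*\omega_-+(\tau-\tau_-)\pi_+^*\omega_+}{\tau_+-\tau_-}
+\frac Q{2a^2}\,i\partial\lambda\wedge\bar\partial\lambda .
\end{equation}
By (a) and (b), $\pi_\mp^*\omega_\mp/c$ restricts to a Fubini-Study form on each fibre of $\PP(N^\pm)$. Hence $\Ker d\pi_-\cap\Ker d\pi_+$ is, on $M'$, the tangent space of the orbit, and (\ref{convex}) is positive. Along $\Sg^-$, the form $\dd f_-$ is a positive multiple of $\dd\rho$, since $df_-/d\rho=(\tau-\tau_-)/(a\rho)$ has a positive limit. So $\omega$ is positive along $\Sg^-$, and similarly along $\Sg^+$.

Let $v$ be $a$ times the radial field of $N^-$. It is real-holomorphic on $M$, and $d\lambda(v)=2a$, $d\lambda(Jv)=0$. Now (\ref{convex}) gives $g(v,\cdot\,)=Q\,d\lambda/(2a)=d\tau$ and $g(v,v)=Q$. Thus $\tau$ is a Killing potential, and $2\nabla_{\!v}v=\nabla Q$ is proportional to $v$.
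\end{proof}

\section{Drums}\label{drums}
Given nonzero finite-dimensional spaces $V_\pm$, we let $\C^*$ act on $\PP(V_-\oplus V_+)$ by $\zeta[z_-,z_+]=[z_-,\zeta z_+]$. A \emph{split projective bundle} is a holomorphic bundle $\cP\to B$ with this fibre and the structure group
\[
G=[\mathrm{GL}(V_-)\times\mathrm{GL}(V_+)]/\{\text{scalars}\}.
\]
It inherits the action, which fixes the subbundles $\cP^\pm$ with the fibres $\PP(V_\pm)$.

\begin{remark}\label{immer}
If a compact complex manifold $M$ with a nontrivial holomorphic $\C^*$-action has an equivariant holomorphic immersion $F$ in $\cP$, the action is bipolar, with $\Sg^\pm=F^{-1}(\cP^\pm)$. Indeed, $F$ has finite fibres. Therefore $x$ is fixed if $F(x)$ is, and $\zeta x$ converges when $\zeta F(x)$ does. The condition on $N^\pm$ follows from injectivity of $dF$. Note that $F\circ\pi_\pm=[z_\pm]$ if, locally, $F=[z_-,z_+]$.
\end{remark}

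By a \emph{drum} we mean a compact complex manifold $X$ with $b_2(X)=1$ and a nontrivial holomorphic $\C^*$-action, admitting an equivariant holomorphic immersion $F$ in some $\PP(V_-\oplus V_+)$. The name and the construction in Example~\ref{table} are taken from \cite{ORSW}, where the polarization is only required to be ample.

\begin{remark}\label{fano}
In a drum, $F$ sends the closure $C$ of any nontrivial orbit isomorphically onto a line, and so $H=F^*\mathcal O(1)$ has degree one on $C$. The degree of $c_1(X)$ on $C$ is the difference of the weights of $\det TX$ at its two fixed points, that is, $k_-+k_++2$. Thus $X$ is a Fano manifold, $\operatorname{Pic}X$ is generated by $H$, and
\begin{equation}\label{index}
c_1(X)=(k_-+k_++2)\,c_1(H).
\end{equation}
Restricting sections to the curves $C$ one sees that $H^0(X,H)$ has just two weights, which are consecutive. We may therefore replace $F$ by the \emph{canonical immersion}, in which $V_\pm$ are the weight spaces of $H^0(X,H)^*$.
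\end{remark}

\begin{example}\label{table}
Let $\Sg^\pm\subset\PP(V_\pm)$ and $Y\subset\Sg^-\times\Sg^+$ be compact complex submanifolds such that both projections $Y\to\Sg^\pm$ are bundles of linear subspaces of $\PP(V_\mp)$. Let $X$ be the union of the lines joining $y_-$ to $y_+$, for $(y_-,y_+)\in Y$. Then $X$ is an invariant submanifold, since $X\sm\Sg^\mp$ is a vector subbundle of the restriction to $\Sg^\pm$ of $\PP(V_-\oplus V_+)\sm\PP(V_\mp)\to\PP(V_\pm)$.

By (\ref{betti}), the following choices yield drums. In (a), $Y=\Sg^-\times\Sg^+$. Elsewhere $\Sg^-$ is a family of linear subspaces of $\Sg^+$, embedded by the generator of its Picard group, and $Y$ is the incidence relation.
\[
\begin{array}{c|c|l|c|c}
&\Sg^+&\Sg^-&(k_-,k_+)&\dim X\\ \hline
\text{(a)}&\CP^k&\CP^l&(k,l)&k+l+1\\
\text{(b)}&\CP^j&\text{hyperplanes},\ j\ge2&(j-1,j-1)&2j\\
\text{(c)}&\CP^j&\text{lines},\ j=3,4&(1,j-1)&2j\\
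\text{(d)}&\qd^3&\text{lines }(\CP^3)&(1,1)&5\\
\text{(e)}&\qd^5&\text{the closed $G_2$-orbit of lines}&(1,1)&7\\
\text{(f)}&\qd^5&\text{a family $\qd^5$ of planes}&(2,2)&8\\
\text{(g)}&\qd^5&\text{all planes }(\qd^6)&(2,3)&9\\
\text{(h)}&\qd^6&\text{one family of $3$-planes }(\qd^6)&(3,3)&10
\end{array}
\]
In (f), $\Sg^-$ is a smooth hyperplane section of the quadric $\qd^6$ of (g). The planes through a point form a linear $\CP^3\subset\qd^6$, which meets the hyperplane in a $\CP^2$, as $\qd^5$ contains no $\CP^3$. All such sections are equivalent under $\mathrm{Spin}(7,\C)$.

The drums (a), (b), (c) are projective spaces, the quadrics $\qd^{2j}$, and the Grassmannians $\mathrm{Gr}(2,j+2)$. None of the listed manifolds is new. Apart from (f) they are horospherical, see \cite{Pa}, while $Y$ in (f) is the nonhomogeneous sevenfold of Ottaviani studied by Kanemitsu \cite{Ka}.
\end{example}

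\section{The General Construction and Two Classification Theorems}\label{constr}
A \emph{Hermitian atlas} of a split projective bundle $\cP\to B$ is a covering by holomorphic trivializations $U\times\PP(V_-\oplus V_+)$, each endowed with Hermitian forms $h_\pm$ on $V_\pm$ which depend smoothly on the point of $U$. Every transition mapping is required to have, locally, a holomorphic lift to $\mathrm{GL}(V_-)\times\mathrm{GL}(V_+)$ taking one pair of forms to the other. The ratio $h_+(z_+)/h_-(z_-)$ and the forms
\[
\beta_\pm=\dd\log h_\pm(z_\pm)
\]
are then independent of the trivialization, wherever they make sense. The operator $\partial\bar\partial$ acts here on the base variables as well.

The construction uses the following data:
\begin{enumerate}
\item[(i)] a profile, as in Remark~\ref{profile},
\item[(ii)] a split projective bundle $\cP$ over a compact complex manifold $B$, possibly a point, which admits a K\"ahler metric,
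\item[(iii)] a compact complex manifold $M$ with a nontrivial holomorphic $\C^*$-action and an equivariant holomorphic immersion $F:M\to\cP$,
\item[(iv)] a Hermitian atlas such that, for both signs, $h_\pm(z_\pm)>0$ along $F(\Sg^\pm)$ and $F^*\beta_\pm$ is positive on $\Sg^\pm=F^{-1}(\cP^\pm)$.
\end{enumerate}
Omitting $F^*$ from the notation, we define $\tau$ and $\omega$ on $M$ by
\begin{equation}\label{formula}
\begin{gathered}
\rho(\tau)=h_+(z_+)/h_-(z_-),\\
\omega=\dd\,[\,c\log h_\pm(z_\pm)+f_\pm(\tau)]\quad\text{on }M\sm\Sg^\mp.
\end{gathered}
\end{equation}
\emph{The result is a triple.} In fact, by Remark~\ref{immer}, the action is bipolar and $h_\pm(z_\pm)>0$ on $M\sm\Sg^\mp$. The functions $\rho^{\mp1}$ are smooth on $N^\pm$ and positive on $M'$, and $\rho(\zeta x)=|\zeta|^2\rho(x)$. This gives (a) in Lemma~\ref{reduce}, while (b) is obvious for $\omega_\pm=c\beta_\pm$.

For instance, let $B$ be a point, $h_\pm$ positive definite, and $Q=4\tau(1-\tau)$ on $[0,1]$. Then $g$ is induced by the Fubini-Study metric and $\tau=h_+/(h_-+h_+)$, as in \cite[Example 4.5]{D}.

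\begin{remark}\label{exist}
Any data (ii) and (iii) admit an atlas as in (iv). To see this, reduce $G$ smoothly to a maximal compact subgroup. In each holomorphic trivialization we get positive definite forms $h_\pm$ up to a common factor, which we fix by $\det(h_-\oplus h_+)=1$. With lifts of determinant one, this is a Hermitian atlas, and $\beta_\pm$ is positive on the fibres of $\cP^\pm$. Now multiply $h_\pm$ by $\exp K\phi_U$, where $\phi_U$ are local potentials of a K\"ahler form $\omega_B$. Locally, $K(\phi_U-\phi_{U'})=\log|\psi|^2$ with $\psi$ holomorphic, and $\psi$ can be absorbed in the lift. The new forms $\beta_\pm+K\omega_B$ are positive on $\cP^\pm$ for a large constant $K$.
\end{remark}

\begin{remark}\label{drumbundle}
Every holomorphic fibre bundle over a compact K\"ahler manifold, with a drum as the fibre and with transition mappings that commute with $\C^*$, provides data (ii) and (iii). One applies the canonical immersion in each fibre.
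\end{remark}

\begin{theorem}\label{main}
Every compact K\"ahler manifold $(M,g)$ of dimension $m\ge2$, with a nonconstant Killing potential $\tau$ having a geodesic gradient, is given by {\rm(\ref{formula})} for some data {\rm(i)--(iv)}. The data may be chosen so that the projection $p:M\to B$ is a surjective submersion, each of its fibres is a drum, and $F$ restricts to the canonical immersion of that drum.
\end{theorem}

\begin{theorem}\label{list}
Let $(M,g,\tau)$ be a triple, and $d_\pm$ the dimensions of the extreme levels of $\tau$. Suppose that
\[
m\le8,\qquad\text{or}\qquad d_-+d_+\le m+2,\qquad\text{or}\qquad \min(d_-,d_+)\ge m-2 .
\]
Then, possibly after changing the sign of $\tau$, the projection $p$ is a bundle as in Remark~\ref{drumbundle}, whose fibre is one of the drums {\rm(a)--(h)} in Example~\ref{table}, and $F$ is an embedding. Conversely, every such bundle carries triples with any given profile.
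\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{first} and~\ref{second}, and Theorem~\ref{list} in Section~\ref{third}.

\begin{corollary}\label{moduli}
In a triple with $b_2(M)=1$, the manifold $M$ is a drum. The triples on a given drum, with its given action and a given profile, correspond bijectively to the pairs $(h_-,h_+)$ satisfying {\rm(iv)} for the canonical immersion, modulo a common positive factor. They form a family of real dimension $(\dim V_-)^2+(\dim V_+)^2-1$.
\end{corollary}
\begin{proof}
If $\dim B>0$, then $p^*[\omega_B]$ is a nonzero class with vanishing $m$th power, and $b_2(M)>1$. So $B$ is a point. The form $\omega_\pm$ determines $h_\pm(z_\pm)$ along the compact manifold $\Sg^\pm$ up to a constant factor. As $F(\Sg^\pm)$ spans $\PP(V_\pm)$, it determines $h_\pm$ up to that factor (Remark~\ref{polar}), and $\tau$ fixes the ratio of the two factors. Condition (iv) is open, and holds for positive definite pairs.
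\end{proof}

\begin{example}
For the quadric $\sum_{\mu=0}^jx_\mu y_\mu=0$ of case (b), condition (iv) says that $h_\pm$ are positive definite. An equivariant automorphism brings them to the form $\sum|x_\mu|^2$ and $\sum\lambda_\mu|y_\mu|^2$. For each profile, the isomorphism classes of triples on this drum are thus parametrized by positive numbers $\lambda_0,\dots,\lambda_j$, up to order and a common factor.
\end{example}

\begin{remark}
If $m=2$, either $M=\CP^2$, or $B$ is a curve and $\dim V_\pm=1$. In the latter case (\ref{convex}) is the metric of \cite[\S5]{D}, whose invariant $\gamma$ is given by $\omega_+/\omega_-=(\tau_+-\gamma)/(\tau_--\gamma)$. For the relation to \cite{DP}, see Remark~\ref{integr}.
\end{remark}

\section{Chains of Projective Spaces}\label{chains}
Let $Y$ be a compact K\"ahler manifold with two mappings $\pi_\pm:Y\to\Sg^\pm$, each of which is the projectivization of a holomorphic vector bundle. A \emph{chain} of length $j$ is a sequence $(y_0,\dots,y_j)$ in $Y$ such that $y_{\mu-1}$ and $y_\mu$ lie in one fibre of $\pi_-$ for odd $\mu$, and of $\pi_+$ for even $\mu$. Repetitions are allowed. Being joined by a chain is an equivalence relation, and $C(y)$ denotes the class of $y$. Quotients by such relations are a standard tool in the study of rational curves, cf.\ \cite{Cam}. We need to know that this one is smooth everywhere.

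The chains of length $j$ form a compact submanifold $Z_j\subset Y^{j+1}$, since $Z_j\to Z_{j-1}$ is a pullback of $\pi_-$ or $\pi_+$. The mappings $s,t:Z_j\to Y$, sending a chain to $y_0$ and $y_j$, are submersions. Their fibres are towers of projectivized vector bundles, and hence rational projective manifolds.

\begin{lemma}\label{quot}
The classes $C(y)$ are the fibres of a holomorphic submersion of $Y$ onto a compact complex manifold $B$. Moreover, for each class $C$,
\begin{enumerate}
\item[(a)] $C$ is simply connected,
\item[(b)] every $y\in C$ is the last entry of a chain $\gamma=(y_0,\dots,y_j)$ at which $t:s^{-1}(y_0)\to C$ is a submersion,
\item[(c)] an element of $H^2(C,\R)$ which vanishes on the lines in the fibres of both $\pi_\pm$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $(s,t)(Z_j)$ form an increasing sequence of irreducible analytic subsets of $Y\times Y$, which must become stationary. We may thus fix $j$ so that
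\[
C(y)=t(s^{-1}(y))=s(t^{-1}(y))\quad\text{for all }y\in Y .
\]
Each class is therefore a compact irreducible analytic set. It is a union of fibres of either $\pi_\pm$, and hence so is its singular set. The singular set is then a union of classes, and must be empty.

Let $\theta,\varTheta$ be K\"ahler forms on $Y$ and $Z_j$, and $N$ the fibre dimension of $s$ and $t$. The dimension of $C(y)$ is the largest $d$ such that $t^*\theta^d\wedge\varTheta^{N-d}$ has a positive integral over $s^{-1}(y)$. These integrals do not depend on $y$, and so all classes have the same dimension $d$.

Given $y$, Sard's theorem provides $\gamma\in t^{-1}(y)$ at which $ds$ has rank $d$ on $\Ker dt$. Then $dt$ has rank $d$ on $\Ker ds$, both ranks being equal to $N-\dim(\Ker ds\cap\Ker dt)$. This proves (b). At all chains near $\gamma$, the space $dt(\Ker ds)$ is still the whole tangent space of the class. Using a local holomorphic section of $t$ through $\gamma$, we see that these tangent spaces form a holomorphic subbundle of $TY$. The classes are thus the leaves of a holomorphic foliation.

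Each leaf is a compact K\"ahler manifold dominated by a rational projective manifold. It is therefore projective, by Moishezon's theorem, and unirational. Such manifolds are simply connected \cite{Se}, which gives (a). By Reeb's stability theorem the leaves, being compact and simply connected, are the fibres of a holomorphic submersion.

Finally, let $\kappa$ be as in (c) and $y\in C$. The projective bundle $Z_j\to Z_{j-1}$ has the section which repeats the last entry, and this section commutes with $s$ and $t$. The second homology of $s^{-1}(y)$ is spanned by classes coming from the section and by a line in a fibre. Induction on $j$ shows that $t^*\kappa=0$ on $s^{-1}(y)$. Surjective holomorphic mappings between compact K\"ahler manifolds are injective on real cohomology, and so $\kappa=0$.
\end{proof}

\section{Forms of Finite Rank}
A \emph{weight} of a real $(1,1)$-form $\alpha$ is a locally defined function $W>0$ with $\dd\log W=\alpha$. Two weights differ, locally, by a factor $|\psi|^2$ with $\psi$ holomorphic. We say that $\alpha$ has \emph{finite rank} if near each point it has a weight $h(\varPhi)$, where $\varPhi$ is a holomorphic mapping into a finite-dimensional space with a constant Hermitian form $h$.

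The next lemma is the main step of the paper. Its proof, which transports jets along chains, resembles the use of Segre sets in CR geometry \cite{BER}. No real-analyticity is assumed.

\begin{lemma}\label{rank}
Let $\alpha$ be a real $(1,1)$-form on a manifold $Y$ as in Section~\ref{chains}. Suppose that any two points in a fibre of either $\pi_\pm$ lie in a holomorphic chart $D\times\C^k$, in which $\pi_\pm$ is the projection $(x,z)\mapsto x$ and $\alpha$ has a weight
\begin{equation}\label{weight}
W(x,z)=\sum_{\mu,\nu=0}^kW_{\mu\nu}(x)\,z^\mu\,\overline{z^\nu},\qquad z^0=1,
\end{equation}
with smooth functions $W_{\mu\nu}$. Then the restriction of $\alpha$ to every class $C$ has finite rank.
\end{lemma}
\begin{proof}
For a chart and a weight $W$ near $y\in Y$, consider the Hermitian matrix
\[
\mathsf J_q(y)=\big[\partial^I\bar\partial^KW(y)\big]_{|I|,|K|\le q},
\]
where $I,K$ are multi-indices. By the chain and Leibniz rules, a change of the chart or of the weight replaces it with $A\,\mathsf J_qA^*$, for a matrix $A$ depending holomorphically on $y$.

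For the weight (\ref{weight}), Taylor's formula in $z$ is the exact identity
\[
W(x,z')=\sum_{\mu,\nu=0}^k\xi^\mu\,\overline{\xi^\nu}\,(\partial_\mu\bar\partial_\nu W)(x,z).
\]
Here $\xi^0=1$ and $\partial_0$ is the identity operator, while $\xi^\mu=z'^\mu-z^\mu$ and $\partial_\mu=\partial/\partial z^\mu$ for $\mu\ge1$. Apply to it at most $q$ holomorphic and at most $q$ antiholomorphic differentiations in the variables $(x,z')$. Since the $\xi^\mu$ are holomorphic, we obtain
\begin{equation}\label{step}
\mathsf J_q(x,z')=A\,\mathsf J_{q+1}(x,z)\,A^*,
\end{equation}
where $A$ is a rectangular matrix whose entries are complex-affine functions of $z'-z$.

Fix $y\in C$ and a chain $\gamma=(y_0,\dots,y_j)$ ending at $y$, as in Lemma~\ref{quot}(b). For each pair of consecutive entries of $\gamma$ choose a chart and a weight as in (\ref{weight}). They serve for all chains $\gamma'\in s^{-1}(y_0)$ close to $\gamma$. We use (\ref{step}) $j$ times, going from the last entry of $\gamma'$ to the first, and change the chart and weight at each intermediate entry. The result is
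\[
W(t(\gamma'))=\mathsf J_0(t(\gamma'))=A(\gamma')\,\mathsf J_j(y_0)\,A(\gamma')^*,
\]
where $W$ is a weight near $y$, and the row vector $A(\gamma')$ is holomorphic in $\gamma'$. The matrix $\mathsf J_j(y_0)$ does not depend on $\gamma'$. Composing $A$ with a local holomorphic section of $t:s^{-1}(y_0)\to C$ through $\gamma$, we get the required $\varPhi$.
\end{proof}

The following is Calabi's continuation argument \cite{Cal}, in the indefinite setting of Umehara \cite{Um}.

\begin{lemma}\label{calabi}
Let $\alpha$ have finite rank on a simply connected complex manifold $C$. Then there are a finite-dimensional space $E$ with a Hermitian form $h$, and a holomorphic line subbundle $T\subset C\times E$, such that $h$ is positive on $T$ and $\alpha$ is the form of $(T,h)$.
\end{lemma}
\begin{proof}
In a weight $h(\varPhi)$ on a connected open set we may assume that the values of $\varPhi$ span the target and that $h$ is nondegenerate: pass to the span, and then divide by the kernel of $h$. Both properties persist on smaller open sets.

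Let $h(\varPhi)$ and $h'(\varPhi')$ be two such weights near one point. After multiplying $\varPhi'$ by a holomorphic function we have $h(\varPhi)=h'(\varPhi')$, and so $h(\varPhi(x),\varPhi(y))=h'(\varPhi'(x),\varPhi'(y))$ by Remark~\ref{polar}. The values of $\varPhi$ and $\varPhi'$ therefore satisfy the same linear relations, and $\varPhi'=A\varPhi$ for a linear isometry $A$. Consequently, a germ of $[\varPhi]$ can be continued along every path, as a holomorphic mapping into the set of $h$-positive lines which induces $\alpha$. The monodromy theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}, first part}\label{first}
In this section we construct $p:M\to B$ and study a single fibre. Given a triple, let $\rho,\omega_\pm$ be as in Lemma~\ref{reduce}, and put $\alpha_\pm=\pi_\pm^*\omega_\pm/c$ on the manifold $Y$ of (\ref{Y}). Let $L\to Y$ be the tautological line bundle of $\PP(N^-)$. The complement of its zero section is $M'$, and $\rho$ is the squared norm of a metric in $L$. By Lemma~\ref{reduce}(b),
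\begin{equation}\label{L}
\text{the form of $L$ is }\ \alpha_+-\alpha_- .
\end{equation}
On a fibre of $\pi_\pm$, the form $\alpha_\pm$ vanishes, and $\alpha_\mp$ is a Fubini-Study form with integral $2\pi$ over lines. Every combination of $\alpha_\pm$ with positive coefficients is thus a K\"ahler form on $Y$.

Let $Y\to B$ be the submersion of Lemma~\ref{quot}, with the fibres $Y_b$. It factors through submersions $\Sg^\pm\to B$, with connected fibres $\Sg^\pm_b$. Their composites with $\pi_\pm:M\sm\Sg^\mp\to\Sg^\pm$ agree on $M'$, and define a surjective holomorphic submersion $p:M\to B$. Its fibres $X_b$ are connected, of some dimension $n\ge1$, and carry bipolar actions with the same numbers $k_\pm$ as $M$. The fibre integral of $\omega^{n+1}$ is a K\"ahler form on $B$.

\begin{lemma}\label{fibre}
For every $b\in B$,
\begin{enumerate}
\item[(a)] $b_2(X_b)=1$,
\item[(b)] $c_1(Y_b)$ is a K\"ahler class,
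\item[(c)] the conclusion of Lemma~\ref{calabi} holds for both $\alpha_\pm$ on $Y_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varepsilon_\pm=\min(k_\pm,1)$. By Lemma~\ref{quot}(c), $b_2(\Sg^-_b)+\varepsilon_-=b_2(Y_b)\le\varepsilon_-+\varepsilon_+$. Hence (\ref{betti}) gives $b_2(X_b)=b_2(\Sg^-_b)+1-\varepsilon_+\le1$, and (a) follows as $X_b$ is K\"ahler.

The class $c_1(Y_b)$ has degree $k_\pm+1$ on lines in the fibres of $\pi_\pm$. By Lemma~\ref{quot}(c), $2\pi c_1(Y_b)=(k_-+1)[\alpha_+]+(k_++1)[\alpha_-]$, which proves (b).

Given two points in a fibre of $\pi_-$, trivialize $N^-$ over a coordinate ball $D\subset\Sg^-$ so that both lie in the affine chart $(x,z)\mapsto(x,[1,z])$ of $\PP(N^-)$. Let $W_0(x)$ be a weight of $\omega_-/c$ on $D$. Then $W_0(x)$ is a weight of $\alpha_-$ and, by (\ref{L}), $W_0(x)\rho(x,(1,z))$ is a weight of $\alpha_+$. Both have the form (\ref{weight}), by Lemma~\ref{reduce}(a). The same argument applies to $\pi_+$, with $1/\rho$ in place of $\rho$. Now (c) follows from Lemmas~\ref{rank}, \ref{quot}(a) and~\ref{calabi}.
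\end{proof}

\begin{remark}\label{integr}
The condition of \cite{DP} amounts to integrability of $\Ker d\pi_-\oplus\Ker d\pi_+$ on $Y$. This holds exactly when the classes $Y_b$ have dimension $k_-+k_+$, that is, $n=k_-+k_++1$. By (\ref{index}) and fact (A) in Section~\ref{third}, it means that the drums $X_b$ are projective spaces.
\end{remark}

\section{Proof of Theorem~\ref{main}, second part}\label{second}
We now construct $\cP$, the atlas, and $F$. Let $U\subset B$ be a small coordinate ball. A subscript $U$ indicates the preimage of $U$.

The manifold $Y_U$ is diffeomorphic to $U\times Y_b$. It is thus simply connected and, by Lemma~\ref{fibre}(c), the class $[\alpha_-]/2\pi$ is integral on it. Choose a Hermitian holomorphic line bundle $T_-$ over $Y_U$ with the form $\alpha_-$ (Remark~\ref{weil}). By (\ref{L}), $T_+=L\otimes T_-$ has the form $\alpha_+$.

\begin{lemma}\label{forms}
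The spaces $V_\pm(b)=H^0(Y_b,T_\pm^*)^*$ form holomorphic vector bundles over $U$. Evaluation of sections embeds $T_\pm$ in the pullback of $V_\pm$ to $Y_U$. The metric of $T_\pm$ over $Y_b$ is the restriction of a unique Hermitian form $h_\pm(b)$ on $V_\pm(b)$, which depends smoothly on $b$.
\end{lemma}
\begin{proof}
Since $\alpha_\pm\ge0$, Lemma~\ref{fibre}(b) and Kodaira's vanishing theorem give $H^q(Y_b,T_\pm^*)=0$ for $q>0$. So $\dim V_\pm(b)$ is an Euler characteristic, independent of $b$, and the first claim is Grauert's theorem on direct images.

By Lemma~\ref{fibre}(c) and Remark~\ref{weil}, the restriction of $T_\pm$ to $Y_b$ is a subbundle of some $Y_b\times E$, with the metric induced by a Hermitian form $h$ on $E$. Hence $T_\pm^*$ is generated by its sections over $Y_b$, which is the second claim. The transpose of $E^*\to H^0(Y_b,T_\pm^*)$ is a linear mapping $V_\pm(b)\to E$ equal to the identity on $T_\pm$. We let $h_\pm(b)$ be the pullback of $h$.

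The elements of $T_\pm$ over $Y_b$ span $V_\pm(b)$, so that uniqueness follows from Remark~\ref{polar}. For the same reason, finitely many such elements $z_\mu$ may be chosen so that the functionals $h\mapsto h(z_\mu)$ are linear coordinates on the real space of Hermitian forms on $V_\pm(b)$. Extend the $z_\mu$ to smooth local sections of the submersion $T_\pm\to U$. They still give coordinates at points near $b$, and the coordinates $|z_\mu|^2$ of $h_\pm$ are smooth.
\end{proof}

Shrinking $U$, we trivialize $V_\pm$. The mapping $Y_U\to\PP(V_\pm)$ defined by $T_\pm$ is constant on the fibres of $\pi_\pm$, as $T_\pm$ has degree zero there. It thus descends to a holomorphic mapping $\phi_\pm:\Sg^\pm_U\to\PP(V_\pm)$. By Lemma~\ref{forms}, $h_\pm$ is positive along $\phi_\pm$, and
\begin{equation}\label{pull}
\omega_\pm=c\,(p,\phi_\pm)^*\beta_\pm .
\end{equation}
A point $x\in M'_U$ is a nonzero element of a fibre $L_y$. With any nonzero $z\in(T_-)_y$, we set
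\[
F(x)=(p(x),[\,z,\ x\otimes z\,])\in U\times\PP(V_-\oplus V_+).
\]
This mapping is holomorphic and equivariant, and
\begin{equation}\label{ratio}
\rho(x)=h_+(x\otimes z)/h_-(z).
\end{equation}

We extend $F$ to $\Sg_U^\pm$ as $(p,\phi_\pm)$. The extension is continuous. Namely, let $x\in M'_U$ tend to $x_0\in\Sg^-_U$, and take $|z|=1$. As $Y_U\to U$ is proper, $z$ stays in a compact subset of $V_-\sm\{0\}$, while $x\otimes z\to0$, since $\rho(x)\to0$. Also, $[z]=\phi_-(\pi_-(x))\to\phi_-(x_0)$. The case of $\Sg^+_U$ is symmetric. By Riemann's extension theorem, $F$ is holomorphic on $M_U$.

Next, $F$ is an immersion. Write $f_-=\chi(\rho)$, with $\chi$ extended smoothly to $\R$. By (\ref{omega}), (\ref{pull}) and (\ref{ratio}), $\omega$ on $M_U\sm\Sg^+$ is the pullback under $F$ of the smooth form
\[
c\beta_-+\dd\,\chi\big(h_+(z_+)/h_-(z_-)\big),
\]
defined where $h_-(z_-)>0$. Since $\omega$ is nondegenerate, $dF$ is injective on $M_U\sm\Sg^+$. The same argument works on $M_U\sm\Sg^-$.

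By Lemma~\ref{fibre}(a), each $X_b$ is now a drum. Its orbit closures are the lines $\PP((T_-\oplus T_+)_y)$, $y\in Y_b$. Restricted to these lines, the sections of $H$ in either weight space become sections of $T_-^*$ or of $T_+^*$ over $Y_b$. Hence $H^0(X_b,H)=V_-(b)^*\oplus V_+(b)^*$, and $F$ is the canonical immersion on $X_b$.

It remains to glue. Over a ball in the intersection of two sets $U,U'$, the chosen bundles $T_-,T_-'$ are holomorphically isometric, uniquely up to a constant factor (Remark~\ref{weil}). An isometry $T_-\to T_-'$ induces one of $T_+$ onto $T_+'$, and so holomorphic isomorphisms $V_\pm\to V_\pm'$. These intertwine the two mappings $F$, and preserve $h_\pm$ by the uniqueness in Lemma~\ref{forms}. They are unique up to a common scalar, so that their classes in $G$ form a cocycle. We obtain a split projective bundle $\cP\to B$, a Hermitian atlas, and an immersion $F:M\to\cP$. Condition (iv) holds by (\ref{pull}). Finally, (\ref{omega}), (\ref{pull}) and (\ref{ratio}) give (\ref{formula}), which proves Theorem~\ref{main}.

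\section{Proof of Theorem~\ref{list}}\label{third}
We use four classification results. In the first three, $X$ is an $n$-dimensional Fano manifold whose Picard group is generated by an ample bundle $H$, with $c_1(X)=(n+1-r)c_1(H)$, and $N=\dim H^0(X,H)$.
\begin{enumerate}
\item[(A)] One has $r\ge0$. If $r=0$, then $X=\CP^n$, and if $r=1$, then $X=\qd^n$ (Kobayashi and Ochiai \cite{KO}).
\item[(B)] If $r=2$, $n\ge6$ and $N\ge n+3$, then $X$ is a complete intersection of two quadrics, or $\mathrm{Gr}(2,5)$ (Fujita \cite{Fu}).
\item[(C)] If $r=3$, $n\ge8$ and $N\ge n+4$, then $X$ is a complete intersection of three quadrics, or $\mathrm{Gr}(2,6)$, or a transverse linear section, possibly of codimension zero, of the spinor tenfold $S\subset\CP^{15}$ (Mukai \cite{Mu}; see also \cite{Me,BKM}).
\item[(D)] A projective manifold of dimension at least three and Picard number two, with two different $\CP^1$ bundle structures, is the full flag manifold of type $A_2$, $B_2$ or $G_2$ (Watanabe \cite{Wa}).
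\end{enumerate}
Recall that $S$ is an intersection of quadrics, contains no linear subspace of dimension five, and has $b_4=1$.

\begin{lemma}\label{small}
Let $X$ be a drum of dimension $n$, with $k=k_-\le l=k_+$, and put $r=n-1-k-l$. If $n\le8$, or $r\le3$, or $l\le1$, then $X$ is, up to inversion of the action, one of the drums in Example~\ref{table}.
\end{lemma}
\begin{proof}
By (\ref{index}), $r$ has the same meaning as above, and $\dim\Sg^-=l+r$, $\dim\Sg^+=k+r$. For the canonical immersion, the codimensions $\delta_\pm\ge0$ of $\Sg^\pm$ in $\PP(V_\pm)$ satisfy
\begin{equation}\label{delta}
\delta_-+\delta_+=N-n-1-r .
\end{equation}
If $r=0$, (A) gives case (a). If $r=1$, then $X$ is a quadric and $\delta_\pm=0$. Its equation vanishes on both $V_\pm$, so that it is a nondegenerate pairing between them. This is case (b).

Assume from now on that $r\ge2$. Then $k\ge1$, since for $k=0$ formula (\ref{betti}) would give $b_2(\Sg^+)=0$. By (\ref{betti}) again, $b_2(\Sg^\pm)=1$.

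Suppose that $k=l=1$. By (D), $Y$ is the flag manifold of type $B_2$ or $G_2$. The tautological bundle $L$ of $\PP(N^-)$ is determined by its degrees $-1$ and $1$ on the fibres of $\pi_-$ and $\pi_+$. It determines $N^\pm$, dual to the direct images of $L^{\pm1}$ under $\pi_\pm$, as well as their gluing along the complement of the zero section of $L$. So $X$ is (d) or (e).

We may now assume that $l\ge2$. The cases $(k,l)=(1,2)$ with $r=3$ or $r=4$ are excluded by Betti numbers, as in \cite[\S2]{Ka} for $r=4$. Namely, let $P_\pm=\sum_jb_{2j}(\Sg^\pm)q^j$. The two bundle structures of $Y$ give $(1+q)P_-=(1+q+q^2)P_+$, and so
\[
P_+=(1+q)R,\qquad P_-=(1+q+q^2)R,
\]
for a palindromic polynomial $R$ of degree $r$, with constant term $1$ and no linear term. If $r=3$, then $R=1+q^3$ and $b_4(\Sg^+)=0$, which is impossible. If $r=4$, then $R=1+\mu q^2+q^4$ and $b_4(\Sg^-)=\mu+1>\mu=b_6(\Sg^-)$, contrary to the hard Lefschetz theorem in dimension six.

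This leaves $r=2$ with $n\ge6$, and $r=3$ with $n\ge8$. By (\ref{delta}), (B) or (C) applies.

If $X$ were a complete intersection of $r$ quadrics, we would have $\delta_-=0$, and $\Sg^-$ would be a linear subspace of dimension $l+r>n/2$. By the Lefschetz hyperplane theorem, the degree of any subvariety of $X$ of that dimension is divisible by $2^r$, a contradiction.

If $X=\mathrm{Gr}(2,5)$ or $\mathrm{Gr}(2,6)$, the action comes from a diagonal one on $\C^5$ or $\C^6$, whose weights have only two distinct pairwise sums. All weights but one are then equal, and we get case (c).

Finally, let $X$ be a linear section of $S$. Then $b_4(X)=1$, by the Lefschetz theorem, and (\ref{betti}) gives $k\ge2$. Both $\Sg^\pm=X\cap\PP(V_\pm)$ thus have dimension at least five, and are not linear. Since $N=n+6$, (\ref{delta}) yields $\delta_\pm=1$. Being cut out by quadrics, $\Sg^-=\qd^{l+3}$ and $\Sg^+=\qd^{k+3}$.

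The embedding of $X$ is equivariant, and hence linear, on each fibre of $N^\pm$. So $\mathcal S=N^-\otimes H^*$ is a subbundle of $\Sg^-\times V_+$, and $X$ is the union of the lines joining each $y\in\Sg^-$ to the points of the $k$-plane $\PP(\mathcal S_y)\subset\Sg^+$. Similarly, $\Sg^-$ contains $l$-planes, so that $2l\le l+3$. Therefore $(k,l)$ is $(2,2)$, $(2,3)$ or $(3,3)$.

The $k$-planes in question belong to one connected family of maximal linear subspaces of $\qd^{k+3}$. This family is a quadric $\qd^6$, on which the tautological bundle has determinant $\mathcal O(-2)$. By (\ref{index}), $N^-$ has degree $(k+l+2)-(l+3)=k-1$, and so $\det\mathcal S=\mathcal O(-2)$. The mapping $\Sg^-\to\qd^6$ defined by $\mathcal S$ thus pulls $\mathcal O(1)$ back to $\mathcal O(1)$. It is finite, and is induced by a linear mapping which pulls the equation of $\qd^6$ back to a multiple of that of $\Sg^-$. The multiple is nonzero, as otherwise the image would lie in a linear subspace of $\qd^6$, of dimension at most three. Hence $\Sg^-$ is identified with $\qd^6$ or with a smooth hyperplane section of it. These are the cases (f), (g) and (h).
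\end{proof}

For a triple as in Theorem~\ref{list}, we have $d_\pm=m-1-k_\pm$ and $n\le m$. Lemma~\ref{small} thus applies to every fibre $X_b$. Each $X_b$ appears in Example~\ref{table}, so that its canonical immersion is an embedding, and hence so is $F$.

The entries of the table are distinguished by $n,k_-,k_+$, which do not depend on $b$. All $Y_b$ are therefore biholomorphic. By the theorem of Fischer and Grauert \cite{FG}, a proper holomorphic submersion with mutually biholomorphic fibres is locally trivial, and so $Y_U=U\times Y_b$ for small $U$. Since $H^1(Y_b,\mathcal O)=0$, after shrinking $U$ the holomorphic line bundles $T_\pm$ are pullbacks from $Y_b$. In the resulting trivializations of $V_\pm$, the set $F(M_U)$, which is the union of the lines $\PP((T_-\oplus T_+)_y)$, equals $U\times F(X_b)$. Thus $p$ is equivariantly locally trivial. The converse assertion follows from Remarks~\ref{exist} and~\ref{drumbundle}, and Theorem~\ref{list} is proved.

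\end{document}
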